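# A short proof of Banakh's theorem on groups containing a Fréchet–Urysohn fan

Claude

*Autonomous unpublished manuscript*

**Abstract.** Banakh proved that every closed metrizable subset of a topological group is locally compact if the group is a normal $k$-space containing a closed Fréchet–Urysohn fan, or a perfectly normal sequential space containing any such fan. We prove both statements, including his versions for multiplicative and convex sets, by one short argument that does not use normality. We also give a short proof of his structure theorem for $\mathcal M_\omega$-groups and answer both parts of his question about $\ell_2^\infty$.

## 1. The theorem and its earlier proofs

All spaces are Hausdorff, and $e$ is the identity of a group. A subset $X$ of a group is *multiplicative* if $XX\subset X$. A space is a *$k$-space* if every set having closed intersection with each compact set is closed. A *cluster point* of a sequence is a point lying in the closure of each of its tails.

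A *fan* with *vertex* $v$ is a space $V$ consisting of distinct points $v$ and $y_{nm}$, $n,m\in\mathbb N$, such that $y_{nm}\to v$ as $m\to\infty$, and a subset of $V$ is closed whenever its intersection with each *spine* $S_n=\{v\}\cup\{y_{nm}:m\in\mathbb N\}$ is closed.

**Theorem 1.** *Let $X$ be a $k$-space containing a fan $V$ with vertex $v$. Consider the conditions:*

- **(a)** *$X$ is a closed multiplicative subset of a topological group, for example the whole group;*
- **(b)** *$X$ is a closed convex subset of a linear topological space;*
- **(c)** *$X$ is a multiplicative subset of a topological group and $v=e$.*

*Every closed metrizable subset of $X$ is locally compact in each of the following cases:*

- **(I)** *$V$ is closed in $X$, and* (a) *or* (b) *holds;*
- **(II)** *every point of $X$ is a $G_\delta$-set, and* (a), (b) *or* (c) *holds.*

Banakh proved (I) for normal $X$ and (II) for perfectly normal sequential $X$ [1, Theorems 1 and 2]. He states the conclusion as the absence of a closed copy of a particular metrizable, non-locally compact space $K$. Thus Theorem 1 contains every part of both theorems.

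### Earlier proofs

Banakh's proof embeds $K\times V$ in $K\times X$ and uses an extension theorem to map $X$ into the convex hull of $K\subset\mathbb R^2$. It then chooses disjoint neighbourhoods of the isolated points of $K$ and selects subsequences of the spines to fit them. Two separate arguments, one for each theorem, show that the resulting set of products is closed. Local compactness follows from van Douwen's lemma that a metrizable non-locally compact space contains a closed copy of $K$ [7, Lemma 8.3].

Lin, Liu and Lin [3] adapt this proof to rectifiable spaces. Banakh and Repovš [4] treat a class of sequential rectifiable spaces, again using disjoint neighbourhoods and a selection of subsequences.

The simplest earlier argument I know is due to Banakh and Zdomskyy [2, Lemma 4]. It uses the diagonal products $x_{nm}y_{nm}$ to show, without normality, that a *sequential group* cannot contain *closed* copies of both $K$ and $V$. It extracts a convergent sequence from a non-closed set, so it does not give the $k$-space theorem. It also does not treat multiplicative or convex subsets.

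### What is new

I keep the diagonal products of [2], but cancel a factor at a *cluster point* lying in a compact subset of the given subspace. This requires neither sequentiality nor closedness of that subspace in the group. One argument, about as long as the special case in [2], then proves the whole theorem.

The space $K$, van Douwen's lemma, the product embedding, the extension theorem, the disjoint neighbourhoods and the subsequences fitted to them are all eliminated. The complete proof is Section 2.

Two other ideas are borrowed, and both are proved below. The trimming of a fan to a closed fan is due to Lin [6, Corollary 2.6]. The use of compact-finite families to disprove the $k$-property is developed at length in Banakh's monograph [5], which contains related results on groups and rectifiable spaces. I make no priority claim for the removal of normality when $X$ is a group.

Sections 3 and 4 are applications. Theorem 3 of [1], an independent result about embeddings into products, is not treated here.

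## 2. The proof

We use two immediate facts.

**(A)** In a topological group, if $u_i\to e$ and $(g_i)$ clusters at $c$, then $(u_ig_i)$ and $(g_iu_i)$ cluster at $c$. This is continuity of multiplication at $(e,c)$ and $(c,e)$.

**(B)** In a fan, a sequence $(y_{n_im_i})$ with $n_1<n_2<\cdots$ has no cluster point. Indeed, its tails are closed and have empty intersection.

**Proposition 2.** *Let $G$ be a topological group, $M\subset G$ a metrizable set, $p\in M$, and $V\subset G$ a fan with vertex $v$. Let $Y\subset G$ be a $k$-space containing $MV$. Suppose that $pV$ is closed in $Y$, or that $\{pv\}$ is a $G_\delta$-set in $Y$. Then $p$ has a closed neighbourhood $B$ in $M$ such that every sequence in $Bv$ has a cluster point in $Y$.*

*Proof.* Replacing $M,V,Y$ by $p^{-1}M,\ Vv^{-1},\ p^{-1}Yv^{-1}$, we may assume that $p=v=e$.

We may also assume that $V$ is closed in $Y$. In the $G_\delta$ case, regularity gives closed neighbourhoods $W_1\supset W_2\supset\cdots$ of $e$ in $Y$ with intersection $\{e\}$. Delete finitely many terms from each spine so that $S_n\subset W_n$. The remaining fan equals $\bigcap_n(S_1\cup\dots\cup S_n\cup W_n)$, which is closed.

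Suppose the conclusion fails. For each $n$, choose a sequence $(x_{nm})_m$ in the closed ball of radius $1/n$ about $e$ in $M$ with no cluster point in $Y$. Put
$$z_{nm}=x_{nm}y_{nm}\in Y.$$

*Each compact set $C\subset Y$ contains $z_{nm}$ for only finitely many pairs $(n,m)$.* Otherwise there is a sequence of such pairs in which either $n$ is constant and $m$ strictly increases, or $n$ strictly increases. Along this sequence, $z_{nm}$ has a cluster point $c\in C$.

- If $n$ is constant, then $y_{nm}\to e$. By (A), $x_{nm}=z_{nm}y_{nm}^{-1}$ clusters at $c$, contrary to its choice.
- If $n$ increases, then $x_{nm}\to e$. By (A), $y_{nm}=x_{nm}^{-1}z_{nm}$ clusters at $c$. Since $V$ is closed in $Y$, this contradicts (B).

As $Y$ is a $k$-space, the set $Z=\{z_{nm}:n,m\in\mathbb N\}\setminus\{e\}$ is therefore closed in $Y$. Choose a neighbourhood $W$ of $e$ in $G$ with $WW\cap Z=\emptyset$, and fix $n$ such that $x_{nm}\in W$ for all $m$. For all large $m$ we have $y_{nm}\in W$, so $z_{nm}\in WW$, and hence $z_{nm}=e$. This contradicts the italicized claim for $C=\{e\}$. ∎

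*Proof of Theorem 1.* Let $G$ be the ambient group, which is additive in (b). Put $Y=X$ in (a) and (c), and $Y=X+X=2X$ in (b). Then $Y$ is homeomorphic to $X$ and contains $XX$.

Let $M\subset X$ be closed and metrizable, and let $p\in M$. In case (I), $pV$ is closed in $G$. In case (II), $\{pv\}$ is a $G_\delta$-set in $Y$. So Proposition 2 gives a neighbourhood $B$ of $p$ in $M$.

The set $Bv$ is closed in $Y$: under (a) or (b) it is closed in $G$, and under (c) it equals $B$. Thus every sequence in the metrizable space $Bv$ clusters in $Bv$. Hence $Bv$ is compact, and so is $B$. ∎

**Remark.** One cannot omit both the closedness of the fan and the $G_\delta$ condition. The group $\{0,1\}^{\mathfrak c}\times\mathbb Q$ is a $k$-space containing a closed copy of $\mathbb Q$. It also contains a fan, since a fan is zero-dimensional and has weight at most $\mathfrak c$.

## 3. The structure of $\mathcal M_\omega$-groups

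A space $X$ is an *$\mathcal M_\omega$-space* if it is the union of closed metrizable sets $X_1\subset X_2\subset\cdots$, and a set is closed whenever its intersection with every $X_n$ is closed. It is a *$k_\omega$-space* if its topology is determined in the same way by a countable cover by compact sets.

We record three standard facts about an $\mathcal M_\omega$-space $X$.

**(i)** *$X$ is sequential, hence a $k$-space, and its points are $G_\delta$-sets.*

A sequentially closed set has closed intersection with each $X_n$. Also, $X\setminus\{p\}$ is the union of the $F_\sigma$-sets $X_n\setminus\{p\}$.

**(ii)** *If every sequence in $A\subset X$ has a cluster point in $X$, then $A$ lies in some $X_n$.*

Otherwise choose $a_n\in A\setminus X_n$. Each tail of $(a_n)$ meets each $X_k$ in a finite set, so the tails are closed. Their intersection is empty, so $(a_n)$ has no cluster point.

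**(iii)** *If, for every $n$, some sequence in $X\setminus X_n$ converges to $p$, then $p$ is the vertex of a closed fan.*

By (ii), every convergent sequence lies in some $X_k$. So we can choose $n_1<n_2<\cdots$ with $p\in X_{n_1}$, and sequences of distinct points of $X_{n_{i+1}}\setminus X_{n_i}$ converging to $p$. Let $S_i$ be the $i$-th sequence together with $p$. Each $X_k$ meets only finitely many of the sets $S_i\setminus\{p\}$. Hence a subset of $\bigcup_iS_i$ having closed intersection with each $S_i$ is closed in $X$. Thus $\bigcup_iS_i$ is a closed fan.

**Theorem 3** (Banakh [1, Theorem 4]). *Let $G$ be a non-metrizable topological group that is an $\mathcal M_\omega$-space. Then:*

1. *$G$ contains a closed fan;*
2. *every closed metrizable subset of $G$ is locally compact;*
3. *$G$ has an open subgroup that is a $k_\omega$-space;*
4. *$G$ is homeomorphic to the product of a $k_\omega$-space and a discrete space;*
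5. *$G$ is homeomorphic to an open subset of a $k_\omega$-space.*

*Proof.* Write $G=\bigcup_nX_n$ as above, with $e\in X_1$.

(1) Suppose not. By (iii), there is $n$ such that every sequence converging to $e$ is eventually in $X_n$. Then $e$ has an open neighbourhood $U$ in $X_n$ with $UU\subset X_n$. Otherwise there would be sequences $a_i,b_i\to e$ with $a_ib_i\notin X_n$.

Let $g_i\to u\in U$. The sequence $u^{-1}g_i\to e$ is eventually in $X_n$, hence eventually in $U$. So $g_i$ is eventually in $UU\subset X_n$, hence eventually in $U$. By (i), $U$ is open in $G$. Thus $G$ is first countable, and so is metrizable by the Birkhoff–Kakutani theorem. This is a contradiction.

(2) Apply case (I) of Theorem 1.

(3) By (2), each $X_n$ is locally compact. Inductively choose sets $U_n$, open in $X_n$ and with compact closures, such that $e\in U_1$ and $\overline{U_n}\subset U_{n+1}$. Their union is open in $G$ and $\sigma$-compact. It generates an open, hence closed, $\sigma$-compact subgroup $H$.

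Each $H\cap X_n$ is locally compact and $\sigma$-compact, so it is covered by the relative interiors of countably many compact subsets. A subset of $H$ having closed intersection with all these compact sets has closed intersection with each $X_n$, and so is closed. Thus $H$ is a $k_\omega$-space.

(4) The cosets of $H$ are open, so $G$ is homeomorphic to $H\times D$ with $D$ discrete.

(5) Let $\alpha D$ be the one-point compactification of $D$. Then $H\times D$ is open in $H\times\alpha D$, and the product of a $k_\omega$-space with a compact space is a $k_\omega$-space. ∎

## 4. Banakh's question

Let $\ell_2^\infty$ be the direct limit of the Hilbert spaces $X_n=(\ell_2)^n$, where $X_n$ is identified with $X_n\times\{0\}\subset X_{n+1}$. Banakh [1] asked whether $\ell_2^\infty$ is homeomorphic to a multiplicative or convex set that is not required to be closed.

Proposition 2 does not require $M$ or $Y$ to be closed, and this lets us answer the question. I know of no earlier answer. The perturbation below is modelled on the test space $W$ of [1].

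**Theorem 4.** *The space $\ell_2^\infty$ is homeomorphic to no multiplicative subset of a topological group and to no convex subset of a linear topological space.*

*Proof.* Suppose $X=\ell_2^\infty$ is embedded as such a set. As before, put $Y=X$ in the multiplicative case and $Y=2X$ in the convex case. Let $p$ be the origin of $\ell_2^\infty$. By (iii), $X$ contains a fan, with vertex $v$ say. Translation in the ambient group gives an embedding $f:X\to Y$, $f(x)=xv$.

By (i) and Proposition 2, for each $n$ the point $p$ has a neighbourhood $B_n$ in $X_{n+1}$ such that every sequence in $f(B_n)$ clusters in $Y$. By (ii), $f(B_n)$ lies in a closed metrizable subset of $Y$. Let $d_n$ be a compatible metric on that subset.

Choose $0<\varepsilon_n<1/n$ so that $B_n$ contains the ball of radius $2\varepsilon_n$ about $p$ in $X_{n+1}$. Let $(b_m)$ be an orthonormal sequence in $\ell_2$. Define points of $B_n$ by
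$$x_{nm}=(\varepsilon_nb_m,0,\dots,0),\qquad u_{nm}=(\varepsilon_nb_m,0,\dots,0,w_{nm}).$$
Here the $(n+1)$-st coordinate $w_{nm}\in\ell_2$ is nonzero and so small that $\|w_{nm}\|<\varepsilon_n$ and
$$d_n\bigl(f(x_{nm}),f(u_{nm})\bigr)<1/m. \tag{$*$}$$

Let $Z=\{u_{nm}:n,m\in\mathbb N\}$. Its intersection with $X_k$ consists of the finitely many rows with $n<k$, and distinct points of row $n$ are at distance at least $\varepsilon_n$. So $Z$ is closed in $X$, and $p\notin Z$. Since $f$ is an embedding and $Y$ is regular, $f(p)$ has a closed neighbourhood $N$ in $Y$ disjoint from $\overline{f(Z)}$.

By continuity of $f$ on $X_1$, there is $n$ such that $f(x_{nm})\in N$ for all $m$. This sequence lies in $f(B_n)$, so it has a cluster point $c\in N$. By $(*)$, $c$ is also a cluster point of $(f(u_{nm}))_m$. Hence $c\in N\cap\overline{f(Z)}$, a contradiction. ∎
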